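\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{{\huge\bf Instantons At The Edge:\\ Fractional D-Terms in Heterotic Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a heterotic stability wall a $U(1)$ vector boson becomes light. Its
mass is usually read off from a D-term which is quadratic in the charged
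bundle moduli $C$. We compute this mass directly from the Hermitian
Yang-Mills equations, at walls where the bundle breaks into two stable
pieces and the quotient may be singular along a smooth curve. The answer
depends on an integer $\nu$ which measures the singularity. In the
non-singular case, $\nu=1$, the quadratic D-term is asymptotically exact.
For $\nu\geq2$ the wall is a small instanton transition, the D-term is
homogeneous of degree $2/\nu$ in $C$, and the squared mass is $1/\nu$ times
the usual value. Every $\nu$ occurs for $SU(3)$ bundles on a single wall of
a single Calabi-Yau threefold.
\end{abstract}

\section{Introduction}

At lowest order in $\alpha'$, a supersymmetric compactification of the
$E_8\times E_8$ heterotic string~\cite{CHSW} is specified by a Calabi-Yau
threefold $X$ and a holomorphic bundle $V$ whose connection obeys the
Hermitian Yang-Mills (HYM) equation
\beq\label{HYM}
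g^{a\bar b}F_{a\bar b}=0\;.
\eeq
A solution exists precisely when $V$ is poly-stable~\cite{DUY}, and this
depends on the K\"ahler class. On the boundary of the stable region there is
an exact sequence
\beq\label{ext}
0\to\cF\to V\to\cK\to0
\eeq
in which the slope $\mu(\cF)$ reaches zero. Sharpe~\cite{Sharpe} observed
that an extra $U(1)$ appears on such a wall, with a D-term that encodes
stability. Anderson, Gray, Lukas and Ovrut~\cite{edge,walls} constructed the
four-dimensional theory, which has since been applied to Yukawa textures and
to transitions between vacua~\cite{AGO}. In the $E_6$ model of
Ref.~\cite{edge}, the D-term and the vector boson mass are
\beq\label{old}
D=f+\tfrac32G_{L\bar M}C^L\bar C^{\bar M}\;,\qquad
m^2_{U(1)}=\frac1s\left(\tfrac9{16}c_1^i(\cF)c_1^j(\cF)G_{ij}
+\tfrac94G_{L\bar M}C^L\bar C^{\bar M}\right).
\eeq
Here $f=3\mu(\cF)/4\cV$ is the Fayet-Iliopoulos (FI) term, $\cV$ is the
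volume, $s$ is the dilaton, and the charged fields $C^L$ parametrise the
extension~\eqref{ext}. The first term in the mass comes from the
Green-Schwarz mechanism and is of higher order in $\alpha'$. The second is a
Higgs contribution. Setting $D=0$ eliminates the unknown metric
$G_{L\bar M}$ from it, leaving a multiple of the FI term. In ten-dimensional
units, fixed in Section~\ref{sec:mass}, this prediction reads
\beq\label{mD}
m_D^2=\frac{2\pi\,\big(\mu(\cK)-\mu(\cF)\big)}{\cV}\;.
\eeq

Eq.~\eqref{old} is an expansion about a smooth gauge field on
$\cF\oplus\cK$, and the general analysis of Ref.~\cite{walls} takes such a
split bundle to be always available. When the pieces are bundles, Clarke and
Tipler~\cite{CT} and Delloque~\cite{Delloque} have proved that the HYM
connection does converge smoothly to the split one. However, $\cK$ need only
be a torsion-free sheaf. Klemyatin~\cite{Klem} has recently identified the
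limit in general, and shown that curvature concentrates on the singular set
with the expected multiplicities. Physically, this is a small instanton
transition~\cite{small}. These results identify the limiting connection. They
do not give the light spectrum or, in the singular case, the size of the
instantons. Bounds on small eigenvalues in the presence of small instantons
are familiar from gluing theory on four-manifolds~\cite{FL}. The size modulus
of a gauge five-brane, and the vector masses it induces, were studied away
from the context of stability walls in Ref.~\cite{Gray}.

In this paper we determine both the mass and the instanton size to leading
order near the wall. Suppose that $\cF$ and $\cK^{**}$ are stable bundles on
the wall, and that $\cK$ is singular along a smooth curve $Z$ with ideal
sheaf $\cI_Z$. Any multiplicity structure along $Z$ is allowed. Define
\beq\label{nu}
\nu=1+\min\{k\geq0\;:\;\cI_Z^{\,k}\cdot(\cK^{**}/\cK)=0\}\;,
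\eeq
so that $\nu=1$ exactly when $\cK$ is a bundle. We will prove the following.
{\it As the wall is approached, exactly one vector boson singlet of the
unbroken gauge group becomes light, and its squared mass satisfies
$m^2/m_D^2\to1/\nu$. The slope $\mu(\cF)$ is balanced by a function of $C$
which is homogeneous of degree $2/\nu$.} Thus the Higgs term in
Eq.~\eqref{old} is correct for $\nu=1$, and too large by a factor of $\nu$ at
all the other walls in this class. The Calabi-Yau metric need not be known.

\section{A Stability Wall with Small Instantons: An Example}\label{sec:ex}

We begin by showing that singular walls occur in the very setting of
Ref.~\cite{edge}. Let $X$ be a generic hypersurface of degree $(2,4)$ in
$\mathbb P^1\times\mathbb P^3$, with homogeneous coordinates $x_i$, $y_j$ and
K\"ahler class $t_1J_1+t_2J_2$. The non-zero intersection numbers are
$d_{122}=4$ and $d_{222}=2$. We use
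$\mu({\cal S})=({\rm rk}\,{\cal S})^{-1}\int_Xc_1({\cal S})\wedge J^2$ and
$\cV=\frac16\int_XJ^3$. Set $\cL=\cO(1,-1)$ and
\beq\label{Fdef}
\cF=\ker\Big(\cO(1,0)\oplus\cO(0,1)^{\oplus2}
\xrightarrow{\;(x_0y_0+x_1y_1,\;x_0^2,\;x_1^2)\;}\cO(2,1)\Big)\;.
\eeq
Projection onto the first summand exhibits $\cF$ as an extension
\beq\label{Fext}
0\to\cO(-2,1)\to\cF\to\cO(1,0)\to0\;.
\eeq
Its slope is $\mu(\cF)=t_2(4t_1-t_2)$, which vanishes on the wall
$t_2=4t_1$. The monad of Ref.~\cite{edge} is an extension of $\cL$ by a
bundle of this type.

The bundle $\cF$ is stable on the wall. There, the slope of $\cO(i,j)$ is a
positive multiple of $i+j$. A line bundle of non-negative slope in $\cF$ must
therefore map non-trivially to $\cO(1,0)$, vanishing on an effective divisor
of class $(i,j)$ with $i+j\leq1$. Intersecting with $J_1J_2$ and $J_2^2$
gives $j\geq0$ and $2i+j\geq0$. The Koszul sequence shows that $\cO(-1,2)$
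has no sections, so the only candidates are $\cO$, $\cO(1,0)$ and
$\cO(1,-1)$. A section of $\cF$ is a relation
$(a_0x_0+a_1x_1)(x_0y_0+x_1y_1)+x_0^2l_0+x_1^2l_1=0$, with $l_0,l_1$ linear
in $y$, and the coefficient of $x_0x_1$ forces it to be trivial. This
excludes $\cO$, and with it $\cO(1,0)$. Finally, $\cO(1,-1)$ has no maps to
$\cO(0,1)$, and the summand $\cO(1,0)$ meets $\cF$ only in zero.

Now fix $k\geq1$ and choose generic polynomials $f_1,f_2$ of degrees $(1,0)$
and $(3,1)$. They cut out a smooth plane quartic $Z$. By Eq.~\eqref{Fext},
$\cF(k+2,2)$ is an extension of $\cO(k+3,2)$ by $\cO(k,3)$. Both are
globally generated and $H^1(\cO(k,3))=0$, so this rank two bundle is globally
generated, and a generic section $g$ has no zeros on the curve $Z$. Hence
\beq
V_k={\rm coker}\Big(\cL(-k-3,-1)\xrightarrow{\;(f_2,\,-f_1^k,\,g)\;}
\cL(-k,0)\oplus\cL(-3,-1)\oplus\cF\Big)
\eeq
is a smooth rank three bundle with $c_1=0$. This is an instance of the
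Hartshorne-Serre construction. The map $(f_1^k,f_2,0)$ to $\cL$ gives
\beq
0\to\cF\to V_k\to\cL\otimes(f_1^k,f_2)\to0\;,\qquad \nu=k+1\;,
\eeq
where $(f_1^k,f_2)$ denotes the ideal sheaf.

On the wall $V_k$ is semi-stable. Consider a sub-sheaf of rank one or two and
slope zero. If it mapped non-trivially to the quotient, it would meet $\cF$
in zero and have double dual $\cL$. This is impossible, since
$\Hom(\cL,\cL\otimes(f_1^k,f_2))=0$. So it lies in $\cF$ and has the same
first Chern class. On a compact set of K\"ahler classes, stability is decided
by finitely many sub-sheaves~\cite[Prop.~1]{Delloque}. It follows that $V_k$
is stable for $t_2$ slightly larger than $4t_1$. The second Chern classes are
\beq
c_2(V_k)=(k+3)J_1J_2-J_2^2\;,\qquad
c_2(TX)-c_2(V_k)=(5-k)J_1J_2+7J_2^2\;,
\eeq
so five-branes can cancel the anomaly at least for $k\leq5$.

{\it The bundles $V_k$ have the same wall, the same $U(1)$ and the same FI
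term as the model of Ref.~\cite{edge}, but their quotients by $\cF$ are not
bundles.} Eq.~\eqref{mD} assigns the same mass to all of them. We will see
that the true masses are all different.

\section{The Vector Boson Mass}\label{sec:mass}

We now turn to the general case. Let $V$ have rank $n$ and trivial
determinant. Let $J$ run through a sequence of K\"ahler forms, for instance
Ricci-flat ones, which converges smoothly to a K\"ahler form $J_0$. We assume:
\begin{itemize}
\item[(A1)] $V$ is stable for every $J$ in the sequence.
\item[(A2)] There is a sequence~\eqref{ext} with $\cK$ torsion-free, such
that $\cF$ and $\cQ=\cK^{**}$ are vector bundles, of ranks $p$ and $q$, which
are stable of slope zero for $J_0$.
\item[(A3)] The support $Z$ of $\cQ/\cK$ is a smooth curve, possibly
disconnected, or is empty.
\end{itemize}
For a bundle metric $h$ write $R(h)=i\Lambda F_h$. Let $h$ be the metric on
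$V$ with $R(h)=0$ and $\det h=1$. On functions we use
$\Delta=i\Lambda\partial\db$, which is half the Riemannian Laplacian. On
endomorphisms of $V$ we use $\Box=\db^*\db$, which equals
$\frac12\nabla^*\nabla$ by Eq.~\eqref{HYM}. A gauge field fluctuation
$A_\mu\,\phi$, with $\phi$ a traceless endomorphism, is a singlet of the
unbroken gauge group. At lowest order in $\alpha'$ its squared mass is an
eigenvalue of $\nabla^*\nabla$. We define $m^2=2\lambda$ to be the lowest
such eigenvalue.

On $X\setminus Z$ the metric $h$ induces metrics $h_\cF$ and $h_\cQ$, an
orthogonal projector $P$ onto $\cF$, and an orthogonal splitting
$\sigma:\cQ\to V$. The second fundamental form $\beta=\db\sigma=-\db P$ is a
$(0,1)$-form with values in $\Hom(\cQ,\cF)$. By the Gauss-Codazzi
equations~\cite{Kob}, the HYM equation becomes
\beq\label{GC}
R(h_\cF)=-\beta\beta^\dagger\;,\qquad R(h_\cQ)=\beta^\dagger\beta\;,\qquad
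\db^*\beta=0\;,
\eeq
with form indices contracted. In particular
$\Box P=\beta\beta^\dagger-\beta^\dagger\beta$.

Put $\eps=-\pi p\,\mu(\cF)/\cV$, which is positive and tends to zero. The
bundles $\cF$ and $\cQ$ carry metrics with $R(H_\cF)=-\eps/p$ and
$R(H_\cQ)=\eps/q$. By the implicit function theorem these can be chosen to
converge smoothly as $J\to J_0$, with $\det H_\cF\det H_\cQ=1$. Write
\beq
h_\cF=e^{\alpha_\cF}H_\cF\,e^{w_\cF}\;,\qquad
h_\cQ=e^{\alpha_\cQ}H_\cQ\,e^{w_\cQ}\;,\qquad
u=\tr w_\cF=-\tr w_\cQ\;,
\eeq
where the constants obey $p\alpha_\cF+q\alpha_\cQ=0$ and are fixed by
requiring the average $\av(u)$ over $X$ to vanish. Let
$\xi\in{\rm Ext}^1(\cK,\cF)$ be the class of the sequence~\eqref{ext}.
Absorbing the constants into the maps of that sequence rescales this class to
\beq
C=\gamma\,\xi\;,\qquad \gamma=e^{(\alpha_\cF-\alpha_\cQ)/2}\;.
\eeq
This is the ten-dimensional definition of the charged field.

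Let $r$ be a smooth positive function on $X\setminus Z$, equal near $Z$ to the
$J_0$-distance from $Z$. The function $e^u$ is comparable to the sum of the
squared maximal minors of $\cF\to V$, so $u$ has at most a logarithmic
singularity along $Z$. Since $Z$ has real codimension four, cutting off near
$Z$ produces no boundary terms. The trace of Eq.~\eqref{GC} then gives
\beq\label{CW}
\Delta u=|\beta|^2-\eps\;,\qquad \int_X|\beta|^2=\eps\cV\;,
\eeq
the Chern-Weil formula of Uhlenbeck and Yau~\cite{DUY}. The $U(1)$ generator
is $P_0=P-p/n$, with $\int_X|P_0|^2=pq\cV/n$. Using it as a trial function
gives
\beq
m^2\leq\frac{2\int_X|\beta|^2}{\int_X|P_0|^2}=m_D^2\;.
\eeq
So the D-term value is always an upper bound. Our main result says how far it
is from being attained.

\medskip\noindent{\bf Theorem.} {\it Assume (A1)--(A3), define $\nu$ by
Eq.~\eqref{nu}, and let $J\to J_0$.
\begin{itemize}
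\item[(a)] The ratio $m^2/m_D^2$ tends to $1/\nu$. The second eigenvalue stays
bounded away from zero.
\item[(b)] The field $C$ tends to zero, and
\beq\label{flat}
-\pi p\,\mu(\cF)=(1+o(1))\,\Phi(C)\;,\qquad
\Phi(c\,\xi)=|c|^{2/\nu}\Phi(\xi)\;,
\eeq
where $\Phi(\xi)>0$ depends only on the data at the wall. For $\nu=1$,
$\Phi(C)$ is the squared $L^2$ norm of the harmonic representative of $C$. For
$\nu=2$,
\beq\label{L1}
\Phi(C)=2\pi^2\int_Z\tr\sqrt{C_x^\dagger C_x}\;J_0\;,
\eeq
where $C_x$ is the residue of $C$ at $x\in Z$ in orthonormal frames.
\item[(c)] For $\nu\geq2$, magnify by $\gamma^{-1/\nu}$ about a point of $Z$.
Then $h$ converges, away from $Z$, to an anti-self-dual solution on the
normal space, determined by the leading pole of $\xi$ at that point.
\end{itemize}}

The origin of the factor $1/\nu$ can be seen from an exact identity. If
$\phi$ is the lowest eigenfunction, integration by parts gives
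\beq\label{key}
\lambda\int_X\tr(\phi P_0)=\int_X\tr(\phi\,\Box P)\;.
\eeq
Since $\tr(P_0\Box P)=|\beta|^2$, replacing $\phi$ by $P_0$ would give
$m^2=m_D^2$. We will find that $\phi$ does approach $P_0$ away from $Z$.
However, $\Box P$ concentrates in the instanton core, and there $\phi$ is a
different function.

\section{Derivation from the Hermitian Yang-Mills Equations}\label{sec:proof}

Constants in $\lesssim$ and $O(\cdot)$ are independent of $J$, and $o(1)$
means uniformly small as $J\to J_0$. It suffices to prove each claim along a
subsequence of an arbitrary subsequence. We use three standard tools.

\smallskip\noindent(T1) {\it Let $f$ be continuous on $X\setminus Z$, with at
most logarithmic growth, and let $\Delta f\geq-\delta$ there for a constant
$\delta\geq0$. Then $f\leq\av(f)+O(\delta)$.} The inequality extends across
$Z$ by a cut-off, and the Green function is bounded below.

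\smallskip\noindent(T2) {\it For two metrics on a holomorphic bundle, let
$\ell(h,h')=\log\max_v\,h(v,v)/h'(v,v)$. Then
$\Delta\ell\geq\lambda_{\min}R(h')-\lambda_{\max}R(h)$.} This is a form of the
inequality of Donaldson and Siu~\cite{DUY,Siu}. To check it at a point,
extend a maximising vector $v$ and its $h$-dual $v^*$ holomorphically, with
vanishing covariant derivatives there for $h'$ and $h$ respectively. The
function $\log|v^*(v)|^2-\log|v|^2_{h'}-\log|v^*|^2_h$ touches $\ell$ from
below and obeys the inequality. We write
$d(h,h')=\max\{\ell(h,h'),\ell(h',h)\}$, which is a distance.

\smallskip\noindent(T3) {\it If HYM metrics on a ball are uniformly bounded
above and below in a holomorphic frame, and the K\"ahler forms converge
smoothly, then all their derivatives are uniformly bounded on a smaller
ball.} This is the interior estimate of Bando and Siu~\cite{BS}.

\subsection{The poles of the extension class}\label{sec:poles}

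Suppose $\nu\geq2$. Take a polydisc $U$ with coordinates $(z_1,z_2,y)$ in
which $Z=\{z=0\}$, and holomorphic frames of $\cF$ and $\cQ$. By Hartogs'
theorem, a function on $U$ annihilates $\cQ/\cK$ exactly when multiplication
by it lifts to a holomorphic map $\cQ\to V$ on $U\setminus Z$. Lifting
$z_i^{\nu-1}$ and dividing by it gives holomorphic splittings $\sigma_i$ on
$\{z_i\neq0\}$. Expand $\sigma_1-\sigma_2$ in a Laurent series, and absorb
into $\sigma_1$ or $\sigma_2$ every term in which some exponent is
non-negative. What remains is
\beq\label{laurent}
\sigma_1-\sigma_2=\sum_{i,j\geq1}a_{ij}(y)\,z_1^{-i}z_2^{-j}\;,
\eeq
with holomorphic $p\times q$ matrices $a_{ij}$. The monomial
$z_1^{k}z_2^{l}$ lifts exactly when $a_{ij}=0$ for all $i>k$, $j>l$.
Comparing with Eq.~\eqref{nu}, {\it the sum is restricted to $i+j\leq\nu$,
and in some chart the terms with $i+j=\nu$ do not vanish identically.} We
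call these terms the leading pole. For $\nu=2$ the residue is $a_{11}$.

Fix a smooth function $\chi(z)$, homogeneous of degree zero, which equals one
near $z_2=0$ and zero near $z_1=0$. Then
$\sigma_U=\chi\sigma_1+(1-\chi)\sigma_2$ is a smooth splitting on
$U\setminus Z$, and
\beq
\eta_U=\db\sigma_U=(\sigma_1-\sigma_2)\,\db\chi\;,\qquad
|\nabla^k\eta_U|\lesssim r^{-\nu-1-k}\;.
\eeq
On the overlap of two slightly shrunken charts we have
$|\nabla^k(\sigma_U-\sigma_{U'})|\lesssim r^{-\nu-k}$. For $k=0$, apply the
Cauchy-Pompeiu formula on a disc of fixed radius, centred at the given point
and running in the $z$-direction orthogonal to $z$. The boundary term is
bounded, and the area term is
$\lesssim\int(r+|\zeta|)^{-\nu-1}|\zeta|^{-1}d^2\zeta\lesssim r^{-\nu}$.
Interior estimates for $\db$ give the derivatives. A partition of unity now
yields a fixed splitting $\sigma_0$ on $X\setminus Z$ with
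\beq\label{eta0}
|\sigma_0-\sigma_U|\lesssim r^{-\nu}\;,\qquad
|\eta_0|+r|\nabla\eta_0|\lesssim r^{-\nu-1}\;,\qquad \eta_0=\db\sigma_0\;.
\eeq
For $\nu=1$ let $\sigma_0$ be any smooth splitting. In all cases we write
$\sigma=\sigma_0+\tau$, so that $\beta=\eta_0+\db\tau$. The norms of $\tau$
and $\eta_0$ are taken with $H_\cF$ and $H_\cQ$, and those of $\beta$, $P$ and
$\phi$ with $h$.

\subsection{The metrics on the two pieces}

We claim that
\beq\label{blocks}
u\to0\ \text{in}\ L^1\;,\qquad w_\cF\leq o(1)\;,\qquad w_\cQ\geq-o(1)\;.
\eeq
Eq.~\eqref{CW} and (T1) give $u\lesssim\eps$. As $\av(u)=0$, the first claim
follows. Let $M$ be the supremum of the largest eigenvalue of $w_\cF$, and put
$S=e^{w_\cF-M}\leq1$. This is smooth on all of $X$, since $h_\cF$ is a
pull-back of $h$. Because $R(h_\cF)\leq0$, (T1) and (T2) show that the largest
eigenvalue of $S$ tends to one in $L^1$. The formula for the change of
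curvature~\cite{Siu} gives
\beq
\Delta\tr S=|\db S\,S^{-1/2}|^2+\tr\big(S(R(H_\cF)-R(h_\cF))\big)
\geq|\db S|^2-\eps\;,
\eeq
so $\db S\to0$ in $L^2$. The only holomorphic endomorphisms of $\cF$ are
scalars. By the Poincar\'e inequality $S$ therefore approaches a constant
scalar in $L^2$, and this scalar must be one. Since $\det S=e^{u-pM}$, we get
$M\to0$. The same argument for $\cQ^*\to V^*$ proves the last claim. As the
traces of $w_\cF$ and $w_\cQ$ are $\pm u$, their larger operator norm $|w|$
obeys $|w|\lesssim|u|+o(1)$.

\subsection{Comparison with a model metric}

Define
\beq
\rho=\min(\gamma,1)^{1/\nu}\;,\qquad\theta=\frac{r^2}{r^2+\rho^2}\;,\qquad
b=\log\big(1+(\rho/r)^{3/2}\big)\;,
\eeq
with $\theta=1$ and $b=0$ if $Z$ is empty. In the splitting $\sigma_0$,
consider the metric
\beq
h_0=e^{\alpha_\cQ}\big(\rho^{2\nu}\theta^\nu H_\cF\oplus H_\cQ\big)\;.
\eeq
{\it We will show that $\gamma=\rho^\nu\to0$ and that, for a constant $A$,}
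\beq\label{compare}
d(h,h_0)\leq A\,b+o(1)\quad\text{on }X\setminus Z\;.
\eeq

For $\nu\geq2$, Eq.~\eqref{eta0} shows that the second fundamental form of
$h_0$ has norm $\lesssim(1-\theta)^{\nu/2}/r$, and that its divergence has
norm $\lesssim(1-\theta)^{\nu/2}/r^2$. Also
$|\Delta\log\theta|\lesssim(1-\theta)/r^2$. Hence
$|R(h_0)|\lesssim\eps+(1-\theta)/r^2$. For $\nu=1$ we simply have
$|R(h_0)|\lesssim\eps+\rho$. On flat $\mathbb R^4$ one computes
\beq
r^2\big(b''+3b'/r\big)=\tfrac94e^{-b}(1-e^{-b})-3(1-e^{-b})
\leq-\tfrac34(1-e^{-b})\;.
\eeq
On $X$ the corrections to the right-hand side are
$O(r+|J-J_0|)(1-e^{-b})$. Away from $Z$ we have $|\Delta b|\lesssim\rho$, and
everywhere $1-\theta\lesssim1-e^{-b}$. So, for $A$ large, (T2) shows that both
$\ell_+=\ell(h,h_0)$ and $\ell_-=\ell(h_0,h)$ satisfy
$\Delta(\ell_\pm-Ab)\geq-O(\eps+\rho)$. For each fixed $J$ they grow at most
logarithmically near $Z$, so (T1) gives
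\beq\label{upper}
\ell_\pm\leq\av(\ell_\pm)+A\,b+O(\eps+\rho)\;.
\eeq

It remains to control the averages. Comparing $h$ with $h_0$ in the splitting
$\sigma$ gives
\beq\label{twoside}
\log\big(1+\theta^\nu\rho^{2\nu}|\tau|^2\big)-|w|\;\leq\;\ell_-\;\leq\;
2\log\big(1+\rho^\nu|\tau|\big)+|w|\;.
\eeq
Let $N=\exp(\frac12\av\ell_-)$, so that $N\geq1-o(1)$. Let $\zeta=\zeta(u)$
be a cut-off which is zero for $u\leq-2$ and one for $u\geq-1$. Then
$\zeta\to1$ in measure, and $|w|$ is bounded on its support. Integrating
$\Delta e^u=e^u(|\partial u|^2+|\beta|^2-\eps)$ shows that $d\zeta\to0$ in
$L^2$. By Eqs.~\eqref{upper} and \eqref{twoside}, the sections
$\tilde\tau=\zeta\rho^\nu\tau/N$ are uniformly bounded on compact subsets of
$X\setminus Z$. They obey
\beq
\db\tilde\tau=-\frac{\rho^\nu}{N}\,\zeta\eta_0
+\frac{\rho^\nu}{N}\,\zeta\beta+\frac{\rho^\nu}{N}\,\tau\,\db\zeta\;.
\eeq
The last two terms tend to zero locally in $L^2$. For the middle one, this
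uses $\rho^\nu\leq\gamma$ and Eq.~\eqref{CW}. By ellipticity and Rellich's
lemma, we may pass to a subsequence with $\rho^\nu/N\to\kappa$ and
$\tilde\tau\to\tau_\infty$ locally in $L^2$. Then
$\kappa\sigma_0+\tau_\infty$ is a holomorphic map $\cQ\to V$, which extends
across $Z$. It must vanish, because for $J$ near $J_0$ both bundles are stable
and $\mu(\cQ)>\mu(V)$. Projecting to $\cQ$ gives $\kappa=0$. Hence
$\rho^\nu/N\to0$, and $\rho^\nu\tau/N\to0$ in measure.

Suppose $N$ were unbounded. By Eq.~\eqref{twoside}, $\ell_--\av(\ell_-)$
would tend to $-\infty$ in measure along a subsequence. But it has average
zero and, by Eq.~\eqref{upper}, lies below a fixed integrable function. So $N$
is bounded. Therefore $\gamma=\rho^\nu\to0$, and $\gamma\tau\to0$ in measure.
Together with Eq.~\eqref{blocks}, this gives $\ell_\pm\to0$ in measure. On the
other hand, Eq.~\eqref{upper} now implies $\ell_\pm-\av(\ell_\pm)\to0$ in
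$L^1$. The averages thus tend to zero, which proves Eq.~\eqref{compare}.
Reading off its diagonal and off-diagonal blocks, we obtain
\beq\label{decay}
|u|\lesssim b+o(1)\ \text{everywhere}\;,\qquad
\gamma|\tau|\lesssim b+o(1)\ \text{for }r\geq\rho\;.
\eeq

\subsection{The light mode}

Let $\phi$ be any traceless eigenfunction of $\Box$ with eigenvalue
$\lambda'\to0$, normalised to have the same $L^2$ norm as $P_0$. Kato's
inequality $\Delta|\phi|\geq-\lambda'|\phi|$ and (T1) bound $\phi$ uniformly.
Identify $\cF\oplus\cQ$ with $V$ on $X\setminus Z$ by
\beq\label{frame}
(v_1,v_2)\mapsto e^{-\alpha_\cQ/2}\big(\gamma^{-1}v_1+\sigma_0v_2\big)\;.
\eeq
On compact subsets, Eq.~\eqref{compare} shows that $h$ converges to the direct
sum of the wall metrics. The operator $\db+\gamma\eta_0$ converges to that of
$\cF\oplus\cQ$. Since $\db\phi\to0$ in $L^2$, a subsequence of $\phi$
converges to a traceless holomorphic endomorphism of $\cF\oplus\cQ$. The two
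summands are stable at $J_0$, and they are not isomorphic because their slopes
differ at $J$. The limit is therefore a multiple of
$\Pi={\rm diag}(q/n,-p/n)$, which is also the limit of $P_0$. As $\phi$ is
bounded, it approaches $P_0$ in $L^2(X)$, up to a phase.

Two orthogonal eigenfunctions cannot both do this, so the second eigenvalue is
bounded away from zero. The first does tend to zero, since $m^2\leq m_D^2$.
From now on $\phi$ is the first eigenfunction, chosen Hermitian and with
$\phi-P_0\to0$ in $L^2$. Since $|\Box P|\leq\sqrt2\,|\beta|^2$, Kato's
inequality and Eq.~\eqref{CW} give
$\Delta(|\phi-P_0|+\sqrt2\,u)\geq-o(1)$. By (T1) and Eq.~\eqref{decay},
\beq\label{phi}
|\phi-P_0|\leq-\sqrt2\,u+o(1)\lesssim b+o(1)\;.
\eeq

{\it This settles the case $\nu=1$.} There $b=0$, so $\phi-P_0\to0$ uniformly,
and Eq.~\eqref{key} gives $m^2/m_D^2\to1$. Moreover, $\beta$ minimises the
$L^2$ norm in its class, because $\db^*\beta=0$. Since $|w|\to0$ uniformly,
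$\int_X|\beta|^2$ is asymptotic to the squared norm of the harmonic
representative of $\gamma\xi$. This is Eq.~\eqref{flat}. In what follows
$\nu\geq2$.

\subsection{The transverse instanton}

We expect a family of instantons in the normal spaces to $Z$, as in the usual
picture of bubbling along a curve (see, for example, Ref.~\cite{Li}). Fix
$x\in Z$. Choose the coordinates and frames of Section~\ref{sec:poles} to be
centred at $x$ and orthonormal there for the wall metrics. Use
Eq.~\eqref{frame} with $\sigma_U$ in place of $\sigma_0$, and magnify the
coordinates by $1/\rho$. Since $\gamma=\rho^\nu$, only the leading pole
survives, and the holomorphic structure converges to
\beq
\db+\begin{pmatrix}0&a\,\db\chi\\0&0\end{pmatrix},\qquad
a(z)=\sum_{i+j=\nu}a_{ij}(0)\,z_1^{-i}z_2^{-j}\;,
\eeq
on $(\bC^2\setminus0)\times\bC$. Put $b_1=\log(1+|z|^{-3/2})$.
Eqs.~\eqref{eta0} and \eqref{compare} give $d(h,1)\lesssim b_1+o(1)$ on
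compact sets. We apply (T3) in the holomorphic frames provided by $\sigma_1$
and $\sigma_2$. A subsequence converges smoothly to an HYM metric $h_a$ with
\beq\label{framed}
d(h_a,1)\lesssim b_1\;.
\eeq

{\it A non-negative subharmonic function on $(\bC^2\setminus0)\times\bC$ which
is $O(b_1)$ vanishes.} Indeed, it extends across $z=0$ as a subharmonic
function, and its averages over large balls tend to zero. By (T2), the
solution satisfying Eq.~\eqref{framed} is therefore unique. In particular it
is independent of $y$, and so defines an anti-self-dual connection on
$\bC^2\setminus0$. This proves part (c). Likewise, a subsequence of $\phi$
converges to a solution $\phi_a$ of $\Box\phi_a=0$, and
$|\phi_a-P_0|\lesssim b_1$ by Eq.~\eqref{phi}. Such a solution is again
unique, by Kato's inequality.

For the rest of this subsection, $P$, $\beta$ and $u=\log\det h_\cF$ refer to
$h_a$, and $r=|z|$. On large annuli rescaled to unit size, (T3) bounds all
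derivatives of $h_a$. The HYM equation is then a linear elliptic equation for
$h_a-1$, with bounded coefficients and a source of order $r^{-\nu}$. Interior
estimates give $r|\nabla h_a|\lesssim r^{-3/2}$, and hence
$|\beta|\lesssim r^{-5/2}$, for $r\geq1$. Near the origin, we integrate
$\Delta u=|\beta|^2$ against a cut-off and use $|u|\lesssim b_1$. Uniformly in
$x$, this gives
\beq\label{tails0}
\int_{r<\delta}|\beta|^2\lesssim\delta^2\log\frac1\delta\;,\qquad
\int_{r>R}|\beta|^2\lesssim\frac1R\;,\qquad
B(x):=\int_{\bC^2}|\beta|^2<\infty\;.
\eeq

The mode $\phi_a$ can now be found by scaling. The special role of the
dilation mode is familiar from the geometry of instanton moduli
spaces~\cite{Mac}. Since $a$ has degree $-\nu$, the metrics
\beq
h^s(z)=s^{-\nu\Pi}\,h_a(sz)\,s^{-\nu\Pi}\;,\qquad s>0\;,
\eeq
are all HYM for the same holomorphic structure. Hence
\beq
\psi=-\frac1{2\nu}\,h_a^{-1}\partial_sh^s\Big|_{s=1}
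\eeq
solves the linearised equation $\Box\psi=0$. The function $d(h^s,h_a)$ is
subharmonic, grows at most logarithmically at the origin, and has limit at
most $2\nu|\log s|$ at infinity. It is therefore bounded by $2\nu|\log s|$
everywhere, so $\psi$ is bounded. The derivative estimate above gives
$\psi-P_0=O(r^{-3/2})$ at infinity. By uniqueness, $\phi_a=\psi$.

Varying $\log\det h_\cF$ along the family $h^s$ gives
$\tr(P\psi)=pq/n-r\partial_ru/2\nu$. Applying $\Delta$,
\beq
\Delta\tr(P\psi)=-\frac1{2\nu}\,(2+r\partial_r)|\beta|^2\;.
\eeq
On the other hand, $\Box\psi=0$ and the product rule give
$\Delta\tr(P\psi)=\dv\tr(\psi\nabla P)+\tr(\psi\,\Box P)$. In four real
dimensions,
$(2+r\partial_r)|\beta|^2=\dv(|\beta|^2r\partial_r)-2|\beta|^2$. Combining
these,
\beq\label{virial}
\tr(\psi\,\Box P)=\frac1\nu\,|\beta|^2
-\dv\Big(\frac1{2\nu}\,|\beta|^2\,r\partial_r+\tr(\psi\nabla P)\Big)\;.
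\eeq
Integrate this against radial cut-offs, noting that $\tr(P_0\nabla P)=0$. Let
$I_R$ be the integral of $|\beta|^2$ over $R<r<2R$. The error from a cut-off
on this annulus is $\lesssim I_R+R\,I_R^{1/2}\sup|\psi-P_0|$, which vanishes
both as $R\to0$ and as $R\to\infty$. {\it Therefore}
\beq\label{local}
\int_{\bC^2}\tr(\phi_a\,\Box P)=\frac1\nu\,B(x)\;.
\eeq

Define $\Phi(\xi)=\int_ZB\,J_0$. Multiplying $a$ by a constant $c$ is
equivalent to a dilation by $|c|^{1/\nu}$ and a unitary change of frame, so
$\Phi(c\,\xi)=|c|^{2/\nu}\Phi(\xi)$. If $B(x)=0$, the magnified $\beta$ tends
to zero. In any chart this makes $a\,\db\chi$ exact on $\bC^2\setminus0$, and
by uniqueness of Laurent expansions it forces $a=0$. The leading pole is
non-zero on an open subset of $Z$, so $\Phi(\xi)>0$.

For $\nu=2$ the solution is explicit. A singular value decomposition of
$a_{11}(0)$ splits the model into flat line bundles and rank two bundles with
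$a=\varrho^2/z_1z_2$. On the latter, Eq.~\eqref{GC} is solved by
\beq
h_\cF=h_\cQ^{-1}=\frac{r^2}{r^2+\varrho^2}\;,\qquad
\beta=\varrho^2\,\frac{\bar z_2\,d\bar z_1-\bar z_1\,d\bar z_2}{r^4}\;,\qquad
|\beta|^2=\frac{2\varrho^4}{r^2(r^2+\varrho^2)^2}\;.
\eeq
This is the BPST instanton~\cite{BPST} of size $\varrho$. Its $\beta$ differs
from $a\,\db\chi$ by $\db$ of the smooth function $(|z_1|^2/r^2-\chi)\,a$,
which is homogeneous of degree $-2$, so Eq.~\eqref{framed} holds. Integration
gives $2\pi^2\varrho^2$, and summing over the blocks gives Eq.~\eqref{L1}. As
a check on Eq.~\eqref{local}, here $\psi=P_0\,r^2/(r^2+\varrho^2)$, and the
average of $r^2/(r^2+\varrho^2)$ against $|\beta|^2$ is indeed $1/2$.

\subsection{Integrating along the curve}

We return to $X$, and show that no part of $\int_X|\beta|^2$ is lost at scales
much smaller or much larger than $\rho$. Integrating Eq.~\eqref{CW} against a
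cut-off at radius $\delta\rho$, and using Eq.~\eqref{decay}, we find
\beq\label{inner}
\int_{r<\delta\rho}|\beta|^2\lesssim
\frac1{(\delta\rho)^2}\int_{r<2\delta\rho}|u|+\eps\,(\delta\rho)^4
\lesssim\rho^2\Big(\delta^2\log\frac1\delta+o(1)\Big)\;.
\eeq
For the outer region, take a cut-off $\zeta_R$ which is zero for $r<R\rho$ and
one for $r>2R\rho$. Since $\db^*\beta=0$, the form $\beta=\eta_0+\db\tau$ is
orthogonal to $\db(\zeta_R^2\tau)$. By Eq.~\eqref{blocks}, the $h$-norm on
$\Hom(\cQ,\cF)$ is $\lesssim\gamma$ times the $H$-norm. The Cauchy-Schwarz
inequality and Eqs.~\eqref{eta0}, \eqref{decay} then give, for fixed
$R\geq1$,
\beq\label{outer}
\int_X\zeta_R^2|\beta|^2\lesssim
\gamma^2\int_X\big(\zeta_R^2|\eta_0|^2+|d\zeta_R|^2|\tau|^2\big)
\lesssim\rho^2\big(R^{2-2\nu}+R^{-1}+o(1)\big)\;.
\eeq
The same bounds hold for $|\tr(\phi\,\Box P)|$, because $\phi$ is bounded.

In the remaining region, $\delta\rho<r<2R\rho$, we integrate first over the
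normal discs and then over $Z$. After magnification the integrands converge on
each disc, and by (T3) they are bounded uniformly along $Z$. Apply dominated
convergence, and then let $\delta\to0$ and $R\to\infty$.
Eqs.~\eqref{tails0}, \eqref{local}, \eqref{inner} and \eqref{outer} give
\beq
\frac1{\rho^2}\int_X|\beta|^2\to\Phi(\xi)\;,\qquad
\frac1{\rho^2}\int_X\tr(\phi\,\Box P)\to\frac1\nu\,\Phi(\xi)\;.
\eeq
Since $\rho^2\Phi(\xi)=\Phi(C)$, the first limit and Eq.~\eqref{CW} prove part
(b). Inserting both limits into Eq.~\eqref{key}, with $\phi-P_0\to0$ in $L^2$,
gives $m^2/m_D^2\to1/\nu$. This completes the proof of the theorem.

\section{Four-Dimensional Effective Field Theory}

We can now interpret these results in four dimensions. The FI term depends
only on the slope and the volume, and is unaffected by the singularity.
Eq.~\eqref{flat} is the condition that the D-term vanish. For the $E_6$ models
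of Section~\ref{sec:ex}, in the conventions of Eq.~\eqref{old}, the theorem
therefore corresponds to
\beq\label{new}
D=f+\frac{3}{8\pi}\,\frac{\Phi(C)}{\cV}\;,\qquad
m^2_{U(1)}=\frac1s\left(\tfrac9{16}c_1^i(\cF)c_1^j(\cF)G_{ij}
+\frac{3}{2\nu}\,|f|\right).
\eeq
The Green-Schwarz term is taken over from Ref.~\cite{edge} and has not been
rederived here. {\it For $\nu\geq2$ the D-term has no quadratic expansion in
$C$.} For a reduced curve it is linear in $|C|$. The singular values of $C_x$
are then the squared instanton sizes, and $D=0$ fixes the integral of their
sum over $Z$ to be $p|\mu(\cF)|/2\pi$.

The two parts of the theorem fit together as ${\cal N}=1$ supersymmetry
requires. Suppose the K\"ahler potential $K$ of the charged fields is $U(1)$
invariant and homogeneous of degree $2/\nu$. Their contribution to the D-term
is proportional to $C^L\partial_LK=K/\nu$. Their contribution to the squared
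mass is proportional to
$C^L\bar C^{\bar M}\partial_L\partial_{\bar M}K=K/\nu^2$. The ratio is $1/\nu$
times its value for a quadratic potential, as we found from the spectrum. In
this description $K$ is proportional to $\Phi$. The field with a canonical
kinetic term is the instanton size $|C|^{1/\nu}$, and it acts as though it
carried a fraction $1/\nu$ of the charge of $C$.

For the bundles $V_k$ we have $\cV=2t_1t_2^2+t_2^3/3$ and
$\mu(\cK)=-2\mu(\cF)$. As $t_2\to4t_1$ from above, the theorem gives
\beq
m^2=\frac{1+o(1)}{k+1}\;\frac{9\pi\,(t_2-4t_1)}{20\,t_1^2}\;,\qquad
\rho^2\sim{\rm const}\times(t_2-4t_1)\;.
\eeq
The model of Ref.~\cite{edge} obeys the mass formula with $k=0$. {\it The mass
of the light vector boson is therefore not determined by the FI term and the
$U(1)$ charges alone.}

The theorem concerns Eq.~\eqref{HYM} and does not control $\alpha'$
corrections. We expect these to be small while the instantons are larger than
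the string length. If $L$ is the size of $X$, then $m^2\sim\rho^2/L^4$, and
$\sqrt{\alpha'}\ll\rho\ll L$ becomes $\alpha'/L^4\ll m^2\ll1/L^2$. This is
also the range in which the vector boson is light and the Higgs term dominates
the Green-Schwarz term. Closer to the wall, small instanton physics must be
included.

In summary, we have derived the D-flatness condition and the $U(1)$ mass at a
stability wall from the internal gauge field equations. The quadratic theory
is recovered when the quotient sheaf is a bundle. When the quotient is
singular along a smooth curve, both are governed by the integer $\nu$. Our
proof does not cover singular curves, walls where $\cF$ or $\cK^{**}$ has
point singularities, or walls with more than two stable pieces. It would be
interesting to know which ratios $m^2/m_D^2$ arise in those cases. It would
also be worth revisiting the Yukawa textures of Ref.~\cite{AGO}, since at a
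singular wall each insertion of $C$ scales as $|\mu(\cF)|^{\nu/2}$ rather than
$|\mu(\cF)|^{1/2}$.

\end{document}
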